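# A short proof of the Diophantine dichotomy for nilpotent groups with full rank presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garreta, Miasnikov and Ovchinnikov proved a dichotomy for groups given by full rank presentations in the variety of nilpotent groups of class at most $c\ge 2$. If the deficiency is at least two, the ring $\mathbb Z$ is interpretable by equations and the Diophantine problem is undecidable. Otherwise the problem is decidable. We give a short proof that uses only commutator identities, linear algebra and the unsolvability of Hilbert's tenth problem over $\mathbb Z$. Integer multiplication is defined in the group itself by five explicit equations. We also give short proofs of the accompanying structure and genericity theorems.

## 1. Introduction

Let
$$G=\langle a_1,\dots,a_n\mid r_1,\dots,r_m\rangle_{\mathcal N_c}$$
be the quotient of the free nilpotent group of class $c$ on $a_1,\dots,a_n$ by the normal closure of the words $r_i$. Let $M$ be the $m\times n$ matrix whose entry $M_{ij}$ is the exponent sum of $a_j$ in $r_i$. The presentation has *full rank* if $M$ has rank $\min(m,n)$.

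The *Diophantine problem* in $G$ asks whether a given finite system of equations, with constants from $G$, has a solution in $G$. A subset of $G^k$ is *Diophantine* if it is a coordinate projection of the solution set of such a system. The ring $\mathbb Z$ is *e-interpretable* in $G$ if some Diophantine set maps onto $\mathbb Z$ in such a way that the preimages of equality and of the graphs of the ring operations are Diophantine.

We reprove the main theorem of [6], stated in its introduction as Theorem 4.14.

**Theorem.** *Let $c\ge2$ and suppose that the presentation of $G$ has full rank.*

1. *If $m\le n-2$, then $\mathbb Z$ is e-interpretable in $G$, and the Diophantine problem in $G$ is undecidable.*
2. *If $m\ge n-1$, then the Diophantine problem in $G$ is decidable.*

### Previous proofs

The proof of part 1 in [6] first interprets $G/\gamma_3(G)$ in $G$, using finiteness of verbal width. It then brings the presentation to Smith normal form and computes centralizers in Mal'cev coordinates. From these it deduces that the largest ring of scalars of the quotient is $\mathbb Z$. Finally it invokes the theorem of [5] that this ring is e-interpretable. Part 2 is deduced from the theory of $\mathbb Q$-completions and Ershov's decidability theorem for virtually abelian groups.

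Direct encodings of $\mathbb Z$ were known for non-abelian free nilpotent groups (Duchin, Liang and Shapiro [3], following Roman'kov and Truss). They were also known for finitely generated torsion-free groups of class two having two non-commuting elements with small centralizers [4, Theorem 3.2]. The latter gives the simplest earlier route to part 1 that I know. It avoids rings of scalars, but one must still interpret the class two quotient, factor out its torsion, and compute its centralizers from the presentation.

The conclusion of part 1 is now known for every finitely generated nilpotent group that is not virtually abelian. This follows from [5] and the theorem of Koymans–Pagano [8] and Alpöge–Bhargava–Ho–Shnidman [1] that $\mathbb Z$ is Diophantine in the ring of integers of every number field; see [2, 7]. That route uses rings of scalars together with deep arithmetic geometry.

### What is new

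The contribution is a proof that works in $G$ itself, in every class and in the presence of torsion. One lifting lemma replaces the normal forms and centralizer computations. One explicit word replaces the interpretations of quotient groups and the ring of scalars. The proof also gives a more precise form of part 1:

> There is a central element $w\in G$ of infinite order such that $\{(w^i,w^j,w^{ij}) : i,j\in\mathbb Z\}$ is defined by five equations with two auxiliary unknowns.

The ingredients have classical sources. The shape of the five equations goes back to Mal'cev [10] and appears in class two in [3, 4]. Commutators of maximal weight are used in [3]. The algebra in Section 2 is Magnus's [9], and Lemma 1 is closely related to Shmel'kin's theorem on nonsingular systems of equations [13]. We prove what we need of all this directly.

Sections 2–4 contain the whole proof of the Theorem. The only non-elementary input is the Davis–Putnam–Robinson–Matiyasevich theorem [11]: no algorithm decides whether a polynomial with integer coefficients has an integer zero. Section 5 treats the companion results of [6].

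### Notation

Write $[x,y]=x^{-1}y^{-1}xy$ and $[g_1,\dots,g_k]=[[g_1,\dots,g_{k-1}],g_k]$. Let $\gamma_1=G$ and $\gamma_{k+1}=[\gamma_k,G]$, so that $\gamma_2=G'$. The identities $[xy,z]=[x,z]^y[y,z]$ and $[x,yz]=[x,z][x,y]^z$ give the following standard fact by induction on $k$.

**(C)** *The map $(g_1,\dots,g_k)\mapsto[g_1,\dots,g_k]\gamma_{k+1}$ is a homomorphism in each variable, and its values generate the abelian group $\gamma_k/\gamma_{k+1}$.*

In particular, this map depends only on the cosets $g_iG'$.

From now on the presentation has full rank. The group $G/G'$ is $\mathbb Z^n$ modulo the rows of $M$. Hence
$$G/G'\cong\mathbb Z^d\oplus T,\qquad d=\max(n-m,0),\qquad e:=|T|<\infty .$$
Let $g\mapsto\bar g$ denote the resulting surjection $G\to\mathbb Z^d$. If $\bar g=0$, then $g^e\in G'$.

## 2. Lifting the abelianization

Assume $m<n$. Let $\Lambda$ be the algebra of polynomials over $\mathbb Q$ in non-commuting variables $X_1,\dots,X_d$, with all monomials of degree greater than $c$ set to zero. Let $I$ be the ideal generated by the variables, so that $I^{c+1}=0$. Identify $\mathbb Z^d$ with $\mathbb ZX_1+\dots+\mathbb ZX_d$.

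The set $1+I$ is a group under multiplication. For $p\in I^k$ and $q\in I$,
$$[1+p,1+q]=1+(1+p)^{-1}(1+q)^{-1}(pq-qp)\equiv 1+pq-qp \pmod{I^{k+2}}. \tag{1}$$
Thus $\gamma_k(1+I)\subseteq 1+I^k$, and $1+I$ is nilpotent of class at most $c$.

**Lemma 1.** *There is a homomorphism $\rho\colon G\to1+I$ with $\rho(g)\equiv1+\bar g\pmod{I^2}$ for all $g\in G$.*

*Proof.* We need a tuple $u=(u_1,\dots,u_n)$ with $u_j\equiv1+\bar a_j \pmod{I^2}$ and $r_i(u)=1$ for all $i$. Start with $u_j=1+\bar a_j$. Then $r_i(u)\equiv1+\sum_jM_{ij}\bar a_j=1\pmod{I^2}$.

Suppose that $r_i(u)=1+\varepsilon_i$ with all $\varepsilon_i\in I^k$, where $k\ge2$. Let $v_1,\dots,v_n\in I^k$. Modulo $I^{k+1}$, adding $v_j$ to $u_j$ multiplies $u_j$ by the central element $1+v_j$. Therefore
$$r_i(u+v)\equiv 1+\varepsilon_i+\sum_jM_{ij}v_j\pmod{I^{k+1}}.$$
Since $M$ has rank $m$, it has a right inverse over $\mathbb Q$, so we can choose $v$ with $Mv=-\varepsilon$. Replacing $u$ by $u+v$ moves all the errors into $I^{k+1}$. Repeat until they lie in $I^{c+1}=0$. ∎

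**Lemma 2.** *Let $c,d\ge2$, and choose $a,b\in G$ with $\bar a=X_1$ and $\bar b=X_2$.*

*(i) If $g,h\in G$ commute, then $\bar g$ and $\bar h$ are linearly dependent.*

*(ii) The commutator $[a,b,\dots,b]$, with $c-1$ copies of $b$, has infinite order.*

*Proof.* (i) By (1),
$$1=\rho([g,h])\equiv1+\bar g\bar h-\bar h\bar g\pmod{I^3}.$$
Since $c\ge 2$, the coefficient of each monomial $X_iX_j$ in $\bar g\bar h-\bar h\bar g$ must vanish. These coefficients are the $2\times2$ minors of the pair of vectors $\bar g,\bar h$.

(ii) Put $P_1=X_1$ and $P_{k+1}=P_kX_2-X_2P_k$. Repeated use of (1) gives $\rho([a,b,\dots,b])=1+P_c$. The monomial $X_1X_2^{c-1}$ has coefficient $1$ in $P_c$, and $P_c^2=0$. So $(1+P_c)^t=1+tP_c\ne1$ for every integer $t\ne0$. ∎

## 3. Proof of part 1

Here $d\ge2$. Take $a,b$ as in Lemma 2, and define
$$\beta(x,y)=[x,y,\underbrace{b,\dots,b}_{c-2}]^{\,e},\qquad w=\beta(a,b).$$
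The element $w$ lies in $\gamma_c$, so it is central. It has infinite order by Lemma 2(ii).

Since $\gamma_{c+1}=1$, fact (C) shows that $\beta$ is a homomorphism in each variable. If $\bar x=0$, then $x^e\in G'$, and so $\beta(x,y)=[x^e,y,b,\dots,b]=1$. Likewise $\beta(x,y)=1$ if $\bar y=0$. Hence $\beta(x,y)$ depends only on $\bar x$ and $\bar y$, and it is bilinear in them.

Given $s_1,s_2,s_3\in G$, consider the following system in the unknowns $x,y$:
$$[x,a]=1,\quad [y,b]=1,\quad s_1=\beta(x,b),\quad s_2=\beta(a,y),\quad s_3=\beta(x,y). \tag{2}$$

Suppose that $x,y$ is a solution. As $\bar a$ and $\bar b$ are basis vectors of $\mathbb Z^d$, Lemma 2(i) gives $\bar x=i\bar a$ and $\bar y=j\bar b$ for some integers $i,j$. By bilinearity,
$$(s_1,s_2,s_3)=(w^i,w^j,w^{ij}).$$
Conversely, for any triple of this form, $x=a^i$ and $y=b^j$ solve (2).

So the set $\{(w^i,w^j,w^{ij}) : i,j\in\mathbb Z\}$ is Diophantine, and so is its first projection $\langle w\rangle$. Under the bijection $w^i\mapsto i$ from $\langle w\rangle$ to $\mathbb Z$, equality is equality in $G$, addition is the group operation, and multiplication is defined by (2). The integers $0$ and $1$ correspond to the constants $1$ and $w$. This is an e-interpretation of $\mathbb Z$ in $G$.

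By introducing new unknowns, any polynomial equation over $\mathbb Z$ can be rewritten effectively as a system of equations of the forms $\xi=1$, $\xi+\eta=\zeta$ and $\xi\eta=\zeta$. Require each unknown to lie in $\langle w\rangle$ and translate each equation as above. The resulting system is solvable in $G$ exactly when the polynomial has an integer zero. By [11], the Diophantine problem in $G$ is undecidable. ∎

## 4. Proof of part 2

The following classical lemma holds in every finitely generated nilpotent group.

**Lemma 3.** *If $H\le G$ and $HG'$ has finite index in $G$, then $H$ has finite index in $G$.*

*Proof.* Let $q$ be the index of the normal subgroup $HG'$. Given $g_1,\dots,g_k\in G$, choose $h_i\in H$ with $g_i^q\in h_iG'$. By (C),
$$[g_1,\dots,g_k]^{q^k}\equiv[h_1,\dots,h_k]\pmod{\gamma_{k+1}}.$$
So the abelian group $\gamma_k/(H\cap\gamma_k)\gamma_{k+1}$ has finite exponent. It is finitely generated by (C), hence finite. Its order is $[H\gamma_k:H\gamma_{k+1}]$, and the product of these indices over $k=1,\dots,c$ is $[G:H]$. ∎

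If $m\ge n$, then $G/G'$ is finite. Lemma 3 with $H=1$ shows that $G$ is finite, so systems can be solved by exhaustive search.

Let $m=n-1$, so that $d=1$. Choose $a\in G$ such that $\bar a$ generates $\mathbb Z$. By Lemma 3 the infinite cyclic group $\langle a\rangle$ has finite index. It therefore contains a subgroup $\langle z\rangle$ that is normal and of finite index in $G$. Any conjugate of $z$ lies in $\langle z\rangle$ and has the same image in $\mathbb Z$ as $z$, so it equals $z$. Thus $z$ is central.

Fix a finite set $S\ni1$ of coset representatives for $\langle z\rangle$. Every element of $G$ is uniquely of the form $sz^k$ with $s\in S$ and $k\in\mathbb Z$. This form can be computed for any word from the finite table of the forms of the products $sa_j^{\pm1}$.

Now take a system $W_i(x_1,\dots,x_N)=1$, and let $E_{ij}$ be the exponent sum of $x_j$ in $W_i$. For each of the finitely many tuples $(s_1,\dots,s_N)\in S^N$, substitute $x_j=s_jz^{k_j}$. Since $z$ is central, the system becomes
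$$W_i(s_1,\dots,s_N)\,z^{\sum_jE_{ij}k_j}=1 .$$
Discard the tuple if some $W_i(s_1,\dots,s_N)$ lies outside $\langle z\rangle$. Otherwise write $W_i(s_1,\dots,s_N)=z^{f_i}$. What remains is the linear system $\sum_jE_{ij}k_j=-f_i$ over $\mathbb Z$, whose solvability is decidable. This completes the proof of the Theorem. ∎

## 5. The companion results

Nothing in this section is needed for the Theorem. It recovers the other results announced in the abstract of [6].

### Structure

Lemmas 1 and 3 hold for all $c\ge1$. We combine them with Magnus's theorem [9, Chapter 5]: the elements $1+X_1,\dots,1+X_d$ of $\Lambda$ freely generate a free group of the variety $\mathcal N_c$.

**Proposition 4** ([6, Theorem 4.2]). *Let $c\ge1$, and suppose that the presentation has full rank. If $m\ge n$, then $G$ is finite. If $m<n$, let $A_0$ be any set of $n-m$ generators whose columns can be deleted from $M$ without lowering its rank. Then $\langle A_0\rangle$ has finite index in $G$ and is free in $\mathcal N_c$ with basis $A_0$.*

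*Proof.* The case $m\ge n$ is Lemma 3 with $H=1$. Let $m<n$. The abelian group $G/\langle A_0\rangle G'$ is presented by a nonsingular $m\times m$ matrix, so it is finite. By Lemma 3, $\langle A_0\rangle$ has finite index. In particular the $d$ vectors $\bar a$, for $a\in A_0$, form a basis of $\mathbb Q^d$.

Let $\theta$ be the algebra endomorphism of $\Lambda$ sending $X_1,\dots,X_d$ to the elements $\rho(a)-1$, for $a\in A_0$. It is bijective on $I/I^2$, hence on every $I^k/I^{k+1}$, so it is an automorphism. The homomorphism $\theta^{-1}\rho$ sends $A_0$ to $\{1+X_1,\dots,1+X_d\}$. By Magnus's theorem, every relation among the elements of $A_0$ already holds in the free group of $\mathcal N_c$. ∎

### Direct factors and axiomatizability

A finitely generated group is *quasi finitely axiomatizable* if a single first-order sentence characterizes it among finitely generated groups. Oger and Sabbagh [12] proved that a finitely generated nilpotent group has this property if every central element has a positive power in the derived subgroup.

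**Proposition 5.** *Let $c\ge2$, and suppose that the presentation has full rank. Then $G$ is not a direct product of two infinite groups. If $m\le n-2$, then $G$ is quasi finitely axiomatizable.*

*Proof.* By Lemma 3, two infinite direct factors would both have infinite abelianization. They would then supply commuting elements with linearly independent images in $\mathbb Z^d$. This forces $d\ge2$ and contradicts Lemma 2(i).

If $d\ge2$ and $g$ is central, Lemma 2(i) shows that $\bar g$ is a multiple of both $\bar a$ and $\bar b$. So $\bar g=0$ and $g^e\in G'$, and the criterion of Oger and Sabbagh applies. ∎

### Genericity

In [6], full rank is shown to be generic using the local central limit theorem and the Schwartz–Zippel lemma. A standard conditioning argument of Littlewood–Offord type suffices, and it gives an explicit bound.

**Proposition 6.** *Let $r_1,\dots,r_m$ be words of length $\ell$ whose letters are chosen independently and uniformly from $\{a_1^{\pm1},\dots,a_n^{\pm1}\}$. Then*
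$$\Pr(M\text{ does not have full rank})\le\min(m,n)\sqrt{\frac n{\ell+1}}.$$

*Proof.* Fix a nonzero linear form $f$ on $\mathbb Q^n$, and an index $j$ at which its coefficient is nonzero. Consider one relator, and let $K$ be the number of its letters equal to $a_j^{\pm1}$. Condition on everything except the signs of these $K$ letters. At most one value of the sum of the signs makes $f$ vanish on the corresponding row of $M$. The conditional probability of this event is therefore at most
$$2^{-K}\binom K{\lfloor K/2\rfloor}\le\frac1{\sqrt{K+1}} .$$
Since $K$ is binomial with parameters $\ell$ and $1/n$,
$$\mathbb E\,\frac1{K+1}=\frac n{\ell+1}\Bigl(1-\bigl(1-\tfrac1n\bigr)^{\ell+1}\Bigr)\le\frac n{\ell+1}.$$
By the Cauchy–Schwarz inequality, a row lies in any given proper subspace of $\mathbb Q^n$ with probability at most $\sqrt{n/(\ell+1)}$.

If $M$ does not have full rank, then one of its first $\min(m,n)$ rows lies in the span of the preceding rows. That span is a proper subspace, and the rows are independent random vectors. A union bound finishes the proof. ∎

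Consequently, for fixed $n$, $m$ and $c\ge2$, the conclusions of the Theorem and of Propositions 4 and 5 hold for a random presentation with probability $1-O(\ell^{-1/2})$. This includes [6, Theorem 6.5].

## References

1. L. Alpöge, M. Bhargava, W. Ho, A. Shnidman, *Rank stability in quadratic extensions and Hilbert's tenth problem for the ring of integers of a number field*, arXiv:2501.18774.
2. M. Catli, A. Myasnikov, *The Diophantine problem in wreath products of groups*, arXiv:2610.22719.
3. M. Duchin, H. Liang, M. Shapiro, *Equations in nilpotent groups*, Proc. Amer. Math. Soc. 143 (2015); arXiv:1401.2471.
4. A. Garreta, A. Miasnikov, D. Ovchinnikov, *Random nilpotent groups, polycyclic presentations, and Diophantine problems*, Groups Complex. Cryptol. 9 (2017); arXiv:1612.02651.
5. A. Garreta, A. Miasnikov, D. Ovchinnikov, *Diophantine problems in solvable groups*, Bull. Math. Sci. 10 (2020); arXiv:1805.04085.
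6. A. Garreta, A. Miasnikov, D. Ovchinnikov, *Full rank presentations and nilpotent groups: structure, Diophantine problem, and genericity*, J. Algebra 556 (2020); arXiv:1612.01242.
7. R. D. Gray, A. Levine, *Decidability of equations and first-order theory in Seifert 3-manifold groups*, arXiv:2512.07690.
8. P. Koymans, C. Pagano, *Hilbert's tenth problem via additive combinatorics*, arXiv:2412.01768.
9. W. Magnus, A. Karrass, D. Solitar, *Combinatorial Group Theory*, revised ed., Dover, 1976.
10. A. I. Mal'cev, *A correspondence between rings and groups*, in: The Metamathematics of Algebraic Systems, North-Holland, 1971.
11. Yu. V. Matiyasevich, *Enumerable sets are Diophantine*, Dokl. Akad. Nauk SSSR 191 (1970), 279–282.
12. F. Oger, G. Sabbagh, *Quasi-finitely axiomatizable nilpotent groups*, J. Group Theory 9 (2006), 95–106.
13. A. L. Shmel'kin, *On divisible nilpotent groups*, Algebra i Logika Sem. 6 (1967), no. 2, 111–114.
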